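\documentclass[a4paper,12pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\m}[1]{\mathcal{#1}}
\newcommand{\f}[1]{\mathfrak{#1}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\git}{/\!\!/}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Aut}{\operatorname{Aut}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exm}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\title{Moduli of K\"ahler manifolds with a complexified polarisation}
\author{Claude}
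\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Scarpa and Stoppa conjectured that the constant scalar curvature equation with $B$-field gives rise to a Hausdorff complex moduli space with a Weil--Petersson type K\"ahler metric. We construct the moduli space of solutions and its metric in every dimension and phase, for arbitrary automorphism groups and without rationality assumptions. For surfaces, and for supercritical phases in every dimension, we show that it is the coarse moduli space of semistable manifolds with a complexified polarisation. This universal property, which holds over arbitrary complex spaces, had been left open even for constant scalar curvature metrics.
\end{abstract}

\section{Motivation and results}

Let $X$ be a compact connected complex manifold of dimension $n$, with a K\"ahler class $\alpha$ and a class $\beta\in H^{1,1}(X,\R)$. The class $\beta+\ii\alpha$ is a \emph{complexified polarisation}, and for brevity we call $(X,\alpha,\beta)$ a \emph{polarised manifold}. Given a representative $\omega^\C=B+\ii\omega$ with $\omega$ K\"ahler, let $\lambda_j$ be the eigenvalues of $B$ with respect to $\omega$. Then
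\[
(\omega^\C)^n=r\,e^{\ii\Theta}\omega^n,\qquad r=\prod_j(1+\lambda_j^2)^{1/2},\qquad \Theta=\sum_j\operatorname{arccot}\lambda_j\in(0,n\pi).
\]
\begin{definition}
Fix $\gamma>0$ and a \emph{phase} $\theta\in(0,n\pi)$ with $(\beta+\ii\alpha)^n\in e^{\ii\theta}\R_{>0}$. A triple $(X,\omega,B)$ is a \emph{solution} if
\begin{equation}\label{eq:main}
\Theta=\theta,\qquad \m E:=s(\omega)-\gamma r-c=0.
\end{equation}
Here $s(\omega)=\Lambda_\omega\Ric(\omega)$, and $c$ is the topological constant for which $\Theta=\theta$ implies $\int_X\m E\,\omega^n=0$.
\end{definition}
This is the \emph{constant scalar curvature K\"ahler (cscK) equation with $B$-field} of \cite{SchS,SS}, with complex coupling constant $-\gamma e^{-\ii\theta}$. Its first half is the deformed Hermitian Yang--Mills (dHYM) equation. In this Section we describe the moduli problem for \eqref{eq:main}, state our results, and compare them with earlier work.

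\subsection{The moduli problem}
Mirror symmetry attaches a Fukaya category to a complexified K\"ahler class, and Scarpa and Stoppa proposed \eqref{eq:main} as a uniformising equation for such classes. A basic test of this proposal is whether the equation produces separated moduli spaces. According to \cite[Conjecture 1.21]{SS}, there should be a Hausdorff complex moduli space, in the sense of Fujiki--Schumacher \cite{FS} and Dervan--Naumann \cite{DN}, carrying a natural K\"ahler metric. Scarpa and Stoppa expected the case of discrete automorphism groups to be accessible, and regarded the general case as much harder.

Fix a smooth manifold $M$ and classes $\alpha,\beta\in H^2(M,\R)$. Let $\f M$ be the set of solutions $(J,\omega,B)$ on $M$ in these classes, modulo diffeomorphisms preserving $\alpha$ and $\beta$, with the quotient of the $C^\infty$ topology.

A \emph{family} over a complex space $T$, possibly non-reduced, is a proper smooth morphism $\pi\colon\m Y\to T$ with sections $\alpha,\beta$ of $R^2\pi_*\R$ which map to zero in $R^2\pi_*\m O$ and make each fibre a polarised manifold modelled on $(M,\alpha,\beta)$. An \emph{extension} is a pair $(\tilde B,\tilde\omega)$ of closed real $(1,1)$-forms on $\m Y$ which restricts on each fibre to a representative $(B,\omega)$ of the polarisation. If $T$ is a disc with coordinate $t$, let $V$ be the $(1,0)$ lift of $\partial_t$ which is $\tilde\omega$-orthogonal to the fibres. On a fibre, in a unitary coframe diagonalising $B$, set $A=\bar\partial V$, $\iota_V\tilde B=\ii\sum b_j\,d\bar z^j$, and
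\begin{equation}\label{eq:norm}
\|(A,b)\|^2=\int\Big(|A|^2+\gamma r\sum_j\frac{|b_j|^2}{1+\lambda_j^2}\Big)\omega^n.
\end{equation}
As in \cite{DN}, a \emph{K\"ahler metric} on a reduced complex space is given by continuous strictly plurisubharmonic local potentials whose differences are locally real parts of holomorphic functions.

\subsection{Main results}
Our first result has no assumption on the phase or on the automorphisms.

\begin{thm}\label{thmA}
The space $\f M$ has a natural structure of Hausdorff complex space, with the following properties.
\begin{enumerate}
\item[(i)] Let $(X,\omega,B)$ be a solution with automorphism group $K$, let $S\subset H^1(X,T_X)$ be its polarised Kuranishi space, and let $G$ be the complexification of the image of $K$ in $GL(H^1(X,T_X))$. Near this solution, $\f M$ is isomorphic to $S\git G$.
\item[(ii)] A family over a reduced space $T$, with solutions on the fibres varying continuously in $C^\infty$, induces a holomorphic map $m\colon T\to\f M$.
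\item[(iii)] The reduction of $\f M$ carries a natural K\"ahler metric $\eta$. If $T$ is a disc and the solutions vary smoothly, then
\[
m^*\eta=\min\|(A,b)\|^2\;\ii\,dt\wedge d\bar t,
\]
where the minimum is over all local extensions of the given solutions.
\end{enumerate}
\end{thm}

We call the phase \emph{tame} if $n\le2$, or if it is supercritical up to the sign of $B$, that is, $\theta<\pi$ or $\theta>(n-1)\pi$. In this range $\f M$ can be described in terms of polarised manifolds.

\begin{definition}
A polarised manifold $Y$ \emph{degenerates} to a solution $(J,\omega,B)$ if there are complex structures $J_j\to J$ in $C^\infty$ with $(M,J_j,\alpha,\beta)\cong Y$. It is \emph{semistable} if it degenerates to some solution.
\end{definition}

\begin{thm}\label{thmB}
Suppose the phase is tame.
\begin{enumerate}
\item[(i)] The points of $\f M$ are the isomorphism classes of polarised manifolds on which \eqref{eq:main} is solvable. A semistable manifold degenerates to exactly one point of $\f M$.
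\item[(ii)] Semistability is open in families. Every family of semistable manifolds over a complex space $T$ induces a morphism $T\to\f M$, compatibly with base change, sending each fibre to its degeneration.
\item[(iii)] Let $\f N$ be a Hausdorff complex space. Every assignment of morphisms $T\to\f N$ to semistable families which is compatible with isomorphisms and base change factors through a unique morphism $\f M\to\f N$.
\item[(iv)] In the notation of Theorem \ref{thmA}, the deformation $X_p$ given by a small $p\in S$ admits a solution if and only if the orbit $Gp$ is closed.
\end{enumerate}
\end{thm}

\begin{rmk}
Thus the conjecture holds in all phases for the moduli space of solutions, which is the sense of \cite{FS}. In tame phases it also holds for the moduli space of the underlying polarised manifolds, which is the sense of \cite{DN}. For $n\ge3$ and $\pi\le\theta\le(n-1)\pi$ we do not prove that the two notions agree, since we do not know that solutions are unique. Nor do we give a global criterion for solvability.
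\end{rmk}

\subsection{Examples}
\begin{exm}
If $\beta=\cot(\theta/n)\alpha$ with $\theta<\pi$, the dHYM equation forces $B=\cot(\theta/n)\omega$, and \eqref{eq:main} is the cscK equation. The space constructed in \cite{DN} is reduced and receives maps from reduced bases. The non-reduced structure and the universal property are left open in the introduction to that paper. Theorem \ref{thmB} provides both.
\end{exm}
\begin{exm}
Let $X$ be a del Pezzo surface with a metric satisfying $\Ric(\chi)=\chi$, and let $\alpha$ be \emph{any} K\"ahler class. By Yau's theorem there are $\omega\in\alpha$ and $a>0$ with $\omega^2=a^2\chi^2$, so that $s(\omega)=\Lambda_\omega\chi$. For $\theta\in(0,\pi)$ set $B=\cot\theta\,\omega+a\chi/\sin\theta$. Then $\Theta=\theta$ and $r=\Lambda_\omega B/\sin\theta$, so we have a solution with $\gamma=\sin^2\theta/a$. Hence every K\"ahler class on $X$, including those without cscK metrics, occurs in one of the spaces of Theorem \ref{thmB}.
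\end{exm}
\begin{exm}
Near the large volume limit the phase is close to $n\pi/2$, which is not tame for $n\ge3$. Theorem \ref{thmA} still applies. For a simply connected Calabi--Yau threefold $G$ is finite, and \eqref{eq:norm} gives a $B$-field deformation of the Weil--Petersson metric of the kind anticipated in \cite[Example 1.22]{SS}.
\end{exm}

\subsection{Earlier work and methods}
The charts of \cite{DN} are glued using the uniqueness of cscK metrics and of cscK degenerations \cite{BB,CS}; see also Inoue's work on solitons \cite{In}. These uniqueness theorems rest on global convexity, which is not available for \eqref{eq:main} in general phases. Our gluing is local. It uses only isomorphisms close to isometries, and we describe these scheme-theoretically (Lemma \ref{lem:isom}). The metric needs two further ingredients: local potentials for fibre integrals over a singular base (Lemma \ref{lem:pot}), and a normalisation of extensions when $b_1(M)\ne0$ (Section \ref{sec:norm}).

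The reduction to finite dimensions goes back to Sz\'ekelyhidi \cite{Sz} and Br\"onnle. We use the form given to it by Dervan--Hallam and Ortu \cite{DH,Or}. The descent of potentials follows Heinzner--Huckleberry--Loose \cite{HHL}.

The K-energy for \eqref{eq:main}, its Hessian and its formal convexity are due to Scarpa \cite{Sc}, who proved uniqueness of supercritical solutions on surfaces and in the toric case. Section \ref{sec:tame} combines his convexity with $\varepsilon$-geodesics, as Pingali and Yao do for the K\"ahler--Yang--Mills equations \cite{PY}. It then adapts the idea of Chen and Sun of comparing two Calabi flows, replacing each flow by an ordinary differential equation with integrable error.

\section{Fibre integrals}
In this Section we collect the identities on which the construction rests. We write $dd^c=\ii\partial\bar\partial$. A \emph{Hamiltonian} of a real holomorphic vector field $\xi$ for a closed $(1,1)$-form $\sigma$ is a function $h$ with $2\iota_\xi\sigma=dh$. Then $\m L_{J\xi}\sigma=dd^ch$. If $\sigma=dd^c\rho$ with $\xi\rho=0$, one can take $h=(J\xi)\rho$.

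\subsection{The basic form and the K-energy}
Given an extension, let $\tilde R=-dd^c\log\omega^n$ be the curvature of the relative anticanonical bundle. Define
\[
\sP=-\tilde R\wedge\tilde\omega^n+\frac{c}{n+1}\tilde\omega^{n+1}+\frac{\gamma}{n+1}\Imm\big(e^{-\ii\theta}(\tilde B+\ii\tilde\omega)^{n+1}\big),\qquad \Omega=\pi_*\sP .
\]
\begin{lemma}\label{lem:fibre}
Let $T$ be a disc and put $\kappa=-\ii\tilde\omega(V,\bar V)$. At a fibre where $\Theta=\theta$,
\[
\Omega=\Big(\|(A,b)\|^2-\int\kappa\,\m E\,\omega^n\Big)\,\ii\,dt\wedge d\bar t.
\]
\end{lemma}
\begin{proof}
Write $\tilde\omega=dd^c\phi$ in coordinates such that, at the given point, $V=\partial_t$, $\phi_{j\bar k}=\delta_{jk}$ and $B$ is diagonal. We compute coefficients of $\omega^n\wedge\ii\,dt\wedge d\bar t$. Since $\kappa=\phi_{t\bar t}-\phi^{j\bar k}\phi_{t\bar k}\phi_{j\bar t}$,
\[
(\log\det\phi_{j\bar k})_{t\bar t}=\sum\phi_{j\bar jt\bar t}-\sum|\phi_{j\bar kt}|^2=\Delta\kappa+\sum|\phi_{t\bar j\bar k}|^2=\Delta\kappa+|A|^2.
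\]
So the first two terms of $\sP$ give $\Delta\kappa+|A|^2-\kappa(s-c)$. The matrix of $\tilde B+\ii\tilde\omega$ has determinant
\[
re^{\ii\theta}\Big(\tilde B_{t\bar t}+\ii\kappa-\sum_j\frac{|b_j|^2}{\lambda_j+\ii}\Big).
\]
Hence the last term of $\sP$ gives
\begin{equation}\label{eq:det}
\gamma r\Big(\kappa+\sum_j\frac{|b_j|^2}{1+\lambda_j^2}\Big).
\end{equation}
Now integrate over the fibre.
\end{proof}

On a fibre, the partial derivatives of the polynomial $\sP$ restrict to
\[
\sP_B=\gamma r\sin(\Theta-\theta)\,\omega^n,\qquad \sP_\omega=\big(c-s+\gamma r\cos(\Theta-\theta)\big)\omega^n .
\]
Both have integral zero. The \emph{K-energy} $\m M$ of \cite[Section 3]{Sc} is the function on representatives, unique up to a constant, whose derivative in the direction $(dd^cu,dd^cv)$ is $\int(u\,\sP_B+v\,\sP_\omega)$. Where $\Theta=\theta$ this equals $-\int v\,\m E\,\omega^n$.

If an extension varies by $dd^c(u,v)$, then $\sP$ varies to first order by $dd^c(u\,\sP_B+v\,\sP_\omega+\Delta v\,\tilde\omega^n)$, with $\Delta$ the Laplacian of the fibres. Therefore
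\begin{equation}\label{eq:anomaly}
\Omega(\tilde B+dd^cu,\tilde\omega+dd^cv)=\Omega(\tilde B,\tilde\omega)+dd^c\m M,
\end{equation}
where $\m M(t)$ is the difference of the two K-energies on the fibre over $t$.

\subsection{Linearisation and automorphisms}
Let $(X,\omega,B)$ be a solution and $K$ its compact group of automorphisms, with Lie algebra $\f k$. Let $\f k_0\subset\f k$ consist of the fields $\xi$ which have Hamiltonians $h'_\xi$ for $B$ and $h_\xi$ for $\omega$. Let $N$ be the space of all pairs $(h'_\xi,h_\xi)$ and $\f h$ the space of all $h_\xi$, constants included. Let
\[
L\colon C^{4,1/2}\times C^{4,1/2}\to C^{2,1/2}\times C^{0,1/2},\qquad L(u,v)=(\dot\Theta,\dot{\m E})
\]
be the linearisation of \eqref{eq:main}. Part (i) below is essentially in \cite[Section 3.1]{Sc}.

\begin{lemma}\label{lem:lin}
\begin{enumerate}
\item[(i)] The kernel of $L$ is $N$. Its range consists of the pairs $(f_1,f_2)$ with $\int(\gamma rf_1u-f_2v)\,\omega^n=0$ for all $(u,v)\in N$. The space $\R\oplus\f h$ is a complement to the range.
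\item[(ii)] The Lie algebra of $\Aut(X)$ is $\f k\oplus J\f k_0$. The algebras $\f k$ and $\f k_0$ have the same image in $\operatorname{End}H^1(X,T_X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Up to a compact operator $L$ is triangular, with diagonal entries $-\sum u_{j\bar j}/(1+\lambda_j^2)$ and $-\Delta^2v$. So it is Fredholm of index zero, with smooth kernel. The Hessian of $\m M$ pairs $(u,v)$ and $(u',v')$ to $\int(\gamma r\dot\Theta u'-\dot{\m E}v')\,\omega^n$. Apply Lemma \ref{lem:fibre} and \eqref{eq:anomaly} to the product family, with potentials $(t+\bar t)(u,v)$. This shows that the Hessian is $\|(A,b)\|^2$, with
\[
A=-\bar\partial\nabla^{1,0}v,\qquad b_j=u_{\bar j}-\lambda_jv_{\bar j}.
\]
These vanish exactly on $N$, so $\ker L=N$. Symmetry of the Hessian and the index give the range. If $(f_1,f_2)\in\R\oplus\f h$ is in the range, testing with $(1,0)$ gives $f_1=0$, and testing with $v=f_2$ gives $f_2=0$. Since $\dim N=1+\dim\f h$, this proves (i).

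The flow of a holomorphic field $\zeta$ preserves solutions, so $\m L_\zeta(B,\omega)=dd^c(u,v)$ with $(u,v)\in N$. Thus $\zeta-J\xi\in\f k$ for a unique $\xi\in\f k_0$. If $\zeta\in\f k$, apply this to $J\zeta$, to find $\xi\in\f k_0$ with $\zeta-\xi$ and $J(\zeta-\xi)$ both in $\f k$. The representation on $H^1(X,T_X)$ is complex linear, and $\f k$ acts by skew-Hermitian operators. So $\zeta-\xi$ acts trivially.
\end{proof}

\subsection{Potentials over a singular base}\label{sec:pot}
A function on a reduced complex space is \emph{smooth} if it is locally the restriction of a smooth function under an embedding in some $\C^k$. An identity or inequality between forms is understood to hold after pull-back by every holomorphic map from a manifold. A real $(1,1)$-form \emph{has potentials} if it is locally $dd^c\phi_j$, where the $\phi_j$ are smooth and differ by real parts of holomorphic functions.

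\begin{lemma}\label{lem:pot}
Let $\m X\to S$ be a family over a reduced germ, smoothly identified with $M\times S$ in such a way that the slices $\{x\}\times S$ are holomorphic. Let $\sigma$ be a tuple of forms with potentials on $\m X$.
\begin{enumerate}
\item[(i)] We have $\sigma=\sigma^0+d\Gamma$, with $\Gamma$ smooth and $\sigma^0$ pulled back from $M$.
\item[(ii)] If $P$ is a real homogeneous polynomial of degree $n+1$, then $\pi_*P(\sigma)=dd^c\rho$ for a smooth function $\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a form \emph{$S$-holomorphic} if, in product coordinates, it contains no antiholomorphic differentials from $S$ and its coefficients are holomorphic along $S$. These forms are closed under $d$ and $\wedge$. They include holomorphic functions and pull-backs from $M$.

Take a cover $\{M_j\times S\}$ with $\sigma=dd^c\phi_j$ and $\phi_j-\phi_k=\ii(h_{jk}-\bar h_{jk})$, where $h_{jk}$ is holomorphic. The coboundary $\delta h$ is real and locally constant. So $\delta h=\delta y$ for real smooth functions $y_{jk}$ on $M_j\cap M_k$. With a partition of unity $\chi_k$ on $M$, set
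\[
\vartheta_j=\sum_k\chi_k\,dy_{jk},\qquad f_j=\sum_k\chi_k(h_{jk}-y_{jk}).
\]
Then the forms
\[
\Gamma=-\ii\partial\phi_j-\vartheta_j-df_j,\qquad \Gamma_1=-\ii\partial\phi_j-\sum_k\chi_k\,dh_{jk}
\]
do not depend on $j$, and (i) holds with $\sigma^0=d\vartheta_j$. Moreover $\Gamma_1$ has type $(1,0)$, the form $\Gamma_0=\Gamma-\Gamma_1$ is $S$-holomorphic, and $\Gamma-\bar\Gamma$ is the differential of the global function $-\ii\phi_j-f_j+\bar f_j$.

For a path of $1$-forms $\Gamma(t)$ consider the transgression $\int\dot\Gamma\cdot P'(\sigma^0+d\Gamma(t))\,dt$. Up to an exact form it depends only on the endpoints, and it is exact if these differ by an exact form. Let $\Lambda$ be the fibre integral of the transgression along the segment from $0$ to $\Gamma$. Since $P(\sigma^0)=0$ for degree reasons, $d\Lambda=\pi_*P(\sigma)$. Also $\Lambda-\bar\Lambda$ is exact.

Now use the broken path through $\Gamma_0$. On the first segment the transgression is $S$-holomorphic. On the second it has holomorphic degree at least $n+1$, because $\sigma$ and $d\Gamma_1$ have no $(0,2)$ part. So both fibre integrals have type $(1,0)$, and $\Lambda$ differs by an exact form from a $(1,0)$-form $\Lambda'$. We obtain $\Lambda'-\bar\Lambda'=-\ii\,d\rho$ with $\rho$ real. Hence $\Lambda'=-\ii\partial\rho$ and $\pi_*P(\sigma)=dd^c\rho$. All primitives used are fibre integrals of smooth forms, so $\rho$ is smooth.
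\end{proof}

We also need a variant of a theorem of Malgrange \cite{Ma}.
\begin{lemma}\label{lem:mal}
A smooth real function $\phi$ on a reduced complex space which is pluriharmonic on the regular locus is locally the real part of a holomorphic function. Consequently, a smooth function which is holomorphic on the regular locus is holomorphic.
\end{lemma}
\begin{proof}
Work at a point $o$ with $\phi(o)=0$ and local ring $\m O$. On a resolution of each local branch, $\phi$ is pluriharmonic and vanishes on the fibre over $o$. Near this fibre it is the real part of a unique holomorphic function vanishing there. These functions define an element $f$ of the normalisation $\tilde{\m O}$. Let $\hat f$ be twice the purely holomorphic part of the Taylor series of $\phi$ at $o$. The Taylor series of $f$ and $\hat f$ agree at every point of the fibres. By the theorem on formal functions, $f=\hat f$ in the completion of $\tilde{\m O}$. The finite module $\tilde{\m O}/\m O$ injects into its completion, so $f\in\m O$.
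\end{proof}

\section{Local models}
In this Section we fix a solution $(X,\omega,B)$ and construct a complex space which parametrises nearby solutions.

\subsection{The Kuranishi family}
Let $H$ be the space of harmonic representatives of $H^1(X,T_X)$. We use the following form of Kuranishi's theorem \cite{Ku,Dou,Doan}. There are a ball $U\subset H$ and a $K$-equivariant holomorphic family of almost complex structures $J_p$, $p\in U$, with Beltrami forms $p+O(|p|^2)$. Over a $K$-invariant closed complex subspace of $U$ they define a deformation of $X$, on which $K$ acts. Its holomorphic charts extend smoothly to $M\times U$, and its product trivialisation is as in Lemma \ref{lem:pot}. This deformation is complete at each of its points. If $J_j\to J$ smoothly are integrable, then $J_j=f_j^*J_{p_j}$, with $p_j\to0$ in this subspace and $f_j\to\mathrm{id}$ smoothly.

Since $X$ is K\"ahler, the sheaves $R^k\pi_*\m O$ are locally free near $0$ and commute with base change, by the argument of \cite[Th\'eor\`eme 5.5]{De}. The \emph{polarised Kuranishi space} $S$ is the subspace on which the images of $\alpha$ and $\beta$ in $R^2\pi_*\m O$ vanish. The family $\m X\to S$, with fibres $X_p$, is complete at each point as a family of polarised manifolds.

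By Lemma \ref{lem:lin}, every element of $G$ has the form $e^{\ii\xi}k$ with $\xi\in\f k_0$, $k\in K$. The function $|e^{\ii t\xi}p|^2$ is convex in $t$. So if $p$ and $e^{\ii\xi}p$ lie in $U$, so does the path between them. For $p\in S$ the time one flow of $J\xi$ on $\m X$ is then an isomorphism $g_\xi\colon X_p\to X_{e^{\ii\xi}p}$.

A \emph{move} is a local automorphism of $\m X$ composed of elements of $K$ and flows of time-dependent fields in $\f k+J\f k$. It covers an element of $G$, so it preserves the quotient map $q\colon H\to H\git G$.

Let $I$ be the complex space representing triples $(p,p',f)$, with $p,p'\in S$ and $f\colon X_p\to X_{p'}$ an isomorphism. It is open in a relative Douady space \cite{Po}, and smooth convergence of triples implies convergence in $I$. We regard $K$ as a subset of $I$, lying over $p=p'=0$.

\begin{lemma}\label{lem:isom}
There is an open neighbourhood $I_0\subset I$ of $K$ on which $q(p)=q(p')$ as morphisms of complex spaces. Every point of $I_0$ has the form $f=k\circ g_\xi$. Moreover $\dim\Aut(X_p)=\dim\Aut(X)-\dim Gp$ for small $p$.
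\end{lemma}
\begin{proof}
Using the action of $K$, it is enough to work near $(0,0,\mathrm{id})$. Consider the first projection $I\to S$. A tangent vector to its fibre is a tangent vector to $S$ together with a trivialisation of the induced first order deformation. The Kodaira--Spencer map is injective, so this tangent space is $H^0(X,T_X)$, of dimension $d$ say. Hence $I$ embeds locally, over $S$, as a closed subspace of $\C^d\times S$.

By Lemma \ref{lem:lin} we can choose a complex basis of $H^0(X,T_X)$ in $\f k$. Its elements act on $\m X$. Composing their flows for complex times gives a morphism $\C^d\times S\to I$ over $S$, which is an isomorphism on the tangent spaces of the fibres. By the inverse function theorem the composite $\C^d\times S\to I\hookrightarrow\C^d\times S$ is an isomorphism of germs. So the closed embedding is an isomorphism, and so is $\C^d\times S\to I$.

These flows preserve $q$, which gives the first claim. They induce a submersion $\C^d\to G$, which gives the last. Finally, the map $(\zeta,\xi)\mapsto\exp(\zeta)\circ g_\xi$ from $\f k\oplus\f k_0$ to the fibre $\C^d$ is a local diffeomorphism for $p=0$. By a degree argument it covers a fixed neighbourhood of $0$ for all small $p$.
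\end{proof}

\subsection{Reduction to finite dimensions}
Smooth functions and forms are always taken on the reductions of $S$ and $\m X$.

\begin{prop}\label{prop:red}
After shrinking $U$, there are a $K$-invariant extension on $\m X$ with potentials, a smooth $K$-invariant function $\rho$ on $S$ and $\delta>0$, with the following properties. Write $(B_p,\omega_p)$ for the restriction of the extension to $X_p$.
\begin{enumerate}
\item[(a)] $(B_0,\omega_0)=(B,\omega)$, and $\Theta_p=\theta$, $\m E_p\in\f h$ for all $p\in S$.
\item[(b)] $dd^c\rho=\Omega\ge\delta\,dd^c|p|^2$, and $\delta|p|^2\le\rho\le\delta^{-1}|p|^2$.
\item[(c)] The Hamiltonians $h'_\xi,h_\xi$ of $\xi\in\f k_0$ extend to Hamiltonians on $\m X$, and
\[
(J\xi)\rho=\mu_\xi(p):=-\int_{X_p}h_\xi\,\m E_p\,\omega_p^n.
\]
\item[(d)] $(X_p,\omega_p,B_p)$ is a solution if and only if $\mu(p)=0$.
\end{enumerate}
\end{prop}
\begin{proof}
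As $S$ is Stein, $\alpha$ and $\beta$ map to zero in $H^2(\m X,\m O)$. They therefore come from $H^1(\m X,\m O/\R)$, and a partition of unity represents them by forms with potentials. Adding $dd^c$ of functions on $M$ and averaging over $K$, we get an invariant extension restricting to $(B,\omega)$ on $X$.

(a) Extend the restrictions to the fibres smoothly and equivariantly to all $p\in U$, and add $dd^c(u,v)$, computed with $J_p$. For non-integrable $J_p$, define $\Theta$ and $\m E$ using the $J_p$-invariant parts of the forms and the Riemannian scalar curvature, suitably normalised. By Lemma \ref{lem:lin} and the implicit function theorem, there is a unique small pair $(u_p,v_p)$ with
\begin{equation}\label{eq:ift}
(u_p,v_p)\perp N\ \text{ in }L^2(M,\omega^n),\qquad(\Theta-\theta,\m E)\in\R\oplus\f h.
\end{equation}
It is equivariant by uniqueness, and smooth on $M\times U$ by elliptic regularity. Add $dd^c(u,v)$ to the extension. For $p\in S$ the small constant $\Theta_p-\theta$ vanishes, because $(\beta+\ii\alpha)^n$ has argument $\theta$.

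(b) Lemma \ref{lem:pot} and averaging give $\rho$. For a disc in $S$ through $p$ with tangent $w\in H$, the quantities $A$ and $\kappa$ depend continuously on $(p,w)$, and $|\kappa|\le C|w|^2$. At $p=0$ the form $A$ is $\pm w$ plus a $\bar\partial$-exact form, so its $L^2$ norm is at least $|w|$. Since $\m E_0=0$, Lemma \ref{lem:fibre} gives the first inequality near $0$.

Subtract from $\rho$ the pluriharmonic part of its $2$-jet, which is invariant. Then $\rho$ is a Hermitian form plus $O(|p|^3)$. Every direction in the tangent cone of $S$ is a limit of tangent directions to an arc in $S$. So the Hermitian form is positive on this cone, and the bounds on $\rho$ follow.

(c) By Lemma \ref{lem:pot} and averaging, $\tilde\omega=\omega+d\Gamma$ with $\Gamma$ real and invariant, where $\omega$ is pulled back from $M$. Then $h_\xi-2\Gamma(\xi)$ is a Hamiltonian on $\m X$, and similarly for $\tilde B$. The function $-\Delta h_\xi$ is a Hamiltonian for $\tilde R$. On the regular locus of $S$ we get
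\[
2\iota_\xi\Omega=d\,\pi_*\big(h'_\xi\,\sP_B+h_\xi\,\sP_\omega+\Delta h_\xi\,\tilde\omega^n\big)=d\mu_\xi.
\]
So the continuous function $\mu_\xi-(J\xi)\rho$ is constant near $0$. It vanishes at $0$.

(d) We always have $\int\m E_p\,\omega_p^n=0$. So $\mu(p)=0$ says that $\m E_p\in\f h$ is orthogonal to the span of $1$ and the $h_\xi|_{X_p}$. The pairing of $\f h$ with this span is non-degenerate at $p=0$, hence for small $p$.
\end{proof}

Let $\m M_p$ be the K-energy of $X_p$, normalised to vanish at $(\omega_p,B_p)$. For a representative $(\omega',B')$ on $X_p$ put
\[
\Psi(p,\omega',B')=\rho(p)+\m M_p(\omega',B').
\]
\begin{cor}\label{cor:psi}
The function $\Psi$ is invariant under $K$ and under the maps $g_\xi$. Hence it is invariant under all isomorphisms in $I_0$.
\end{cor}
\begin{proof}
Let $p(t)=e^{\ii t\xi}p$. By (a) and (c), both $\rho(p(t))$ and $\m M_p(g_{t\xi}^*(\omega_{p(t)},B_{p(t)}))$ have derivative $\mu_\xi(p(t))$. So $\Psi$ is preserved on one representative. Differences of K-energies are preserved by any isomorphism.
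\end{proof}

\subsection{The quotient}
The open set $GU$ is $q$-saturated. By the convexity of $|e^{\ii t\xi}p|^2$, the ideal of $S$ extends to a $G$-invariant coherent ideal $\m I$ on $GU$. The ideal $(q_*\m I)^G$ is coherent \cite{Ro}. It defines a closed complex subspace $S\git G$ of $q(U)$, with underlying set $q(S)$.

Each fibre of $q$ contains exactly one closed orbit. By the Hilbert--Mumford theorem \cite{Bi}, for each $p$ there is $\xi\in\f k_0$ such that $e^{\ii t\xi}p$ converges to a point of a closed orbit as $t\to+\infty$. The norm decreases along this ray, by convexity. For small $\varepsilon>0$ set
\[
S^\circ=\{\rho<\varepsilon\},\qquad Z=\mu^{-1}(0)\cap S^\circ,\qquad Q=q(S^\circ).
\]

\begin{prop}\label{prop:git}
\begin{enumerate}
\item[(i)] The set $Q$ is open in $S\git G$, and $q\colon Z/K\to Q$ is a homeomorphism. The points of $Z$ have closed orbits and minimise $\rho$ on the fibres of $q$.
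\item[(ii)] The function $\hat\rho$ on $Q$ induced by $\rho|_Z$ is continuous and strictly plurisubharmonic.
\item[(iii)] Let $z\in Z$. A germ of morphism from $(S,z)$ to a complex space, invariant under the stabiliser $K_z$ and under the local action of $G$, factors uniquely through $(Q,q(z))$. The same holds for the reductions.
\end{enumerate}
\end{prop}
\begin{proof}
(i) By (b), the function $\rho(e^{\ii t\xi}p)$ is convex, and strictly so unless $\xi p=0$. By (c), its derivative at $t=0$ vanishes if $\mu(p)=0$. A zero $z$ of $\mu$ is thus the unique minimum of $\rho$ on $Gz\cap U$, up to $K$, and $G_z$ is the complexification of the image of $K_z$. Along a Hilbert--Mumford ray from $z$, the function $\rho$ is bounded and convex, with initial derivative zero. So the ray is constant and $Gz$ is closed. Each fibre of $q$ therefore contains at most one $K$-orbit of zeros.

Choose $\varepsilon_0$ so that $D=\{\rho\le\varepsilon_0\}$ is compact. On each fibre meeting $D$ the minimum of $\rho$ is attained, at a zero of $\mu$. So $(\mu^{-1}(0)\cap D)/K\to q(D)$ is a continuous bijection of compact Hausdorff spaces. The set $q(D)$ is a neighbourhood of $q(0)$ in $q(S)$, since the vectors of least norm in nearby fibres are small and lie in $S$. This proves (i) for small $\varepsilon$, and also the continuity of $\hat\rho$.

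(ii) Take a holomorphic disc in $Q$. Off a discrete set it lies in one Luna stratum, over which the closed orbits form a holomorphic fibre bundle \cite{Lu}. There it has local holomorphic lifts $p(t)$ with closed orbits, and $\hat\rho=\min_g\rho(g\,p(t))$. Here $g$ ranges over the identity component of $G$, subject to $g\,p(t)\in U$. This condition defines a pseudoconvex domain with connected slices. Both the domain and the plurisubharmonic function $\rho(g\,p(t))$ are invariant under a maximal compact subgroup. By Loeb's minimum principle \cite{Lo} the minimum is subharmonic in $t$. Continuity removes the discrete set. The same argument applies to $\rho-\delta'|q|^2$ for small $\delta'>0$, which gives strictness.

(iii) By the slice theorem \cite{Lu,Sn}, a saturated neighbourhood of $Gz$ in $H$ has the form $G\times_{G_z}\Sigma$. The ideal $\m I$ is induced by its restriction to $\Sigma$. Averaging over $K_z$ shows that $\m O_{Q,q(z)}=(\m O_{S\cap\Sigma,z})^{K_z}$. Near $z$, the space $S$ is the product of the orbit and $S\cap\Sigma$. So this is precisely the ring of invariant germs on $(S,z)$.
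\end{proof}

\section{The complex structure}\label{sec:glue}
In this Section we show that the spaces $Q$ are charts for $\f M$ and glue them. This proves Theorem \ref{thmA} except for part (iii).

We use the properness of the action of diffeomorphisms on metrics \cite{Eb}: if $g_j$ and $f_j^*g_j$ converge smoothly to metrics, then a subsequence of $f_j$ converges smoothly to a diffeomorphism. In particular, isomorphism of solutions is a closed relation. It is the orbit relation of a group of homeomorphisms, so $\f M$ is Hausdorff. By Propositions \ref{prop:red} and \ref{prop:git} there is a continuous map
\[
\Phi\colon Q\to\f M,\qquad \Phi(q(z))=[X_z,\omega_z,B_z]\quad(z\in Z).
\]

\begin{lemma}\label{lem:near}
There is an open $C^\infty$ neighbourhood $\m N$ of $(0,\omega,B)$ with the following property. If $(p,\omega',B')\in\m N$, with $p\in S^\circ$ and $(X_p,\omega',B')$ a solution, then $(\omega',B')=g_\xi^*(\omega_z,B_z)$ for some small $\xi\in\f k_0$ with $z=e^{\ii\xi}p\in Z$. In particular, the class of this solution is $\Phi(q(p))$.
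\end{lemma}
\begin{proof}
For small $\xi$ put $p'=e^{\ii\xi}p$ and write
\[
(g_\xi)_*(B',\omega')=(B_{p'},\omega_{p'})+dd^c(u,v),
\]
with $u,v$ of mean zero for $\omega^n$. Let $F(\xi)\in N/\R^2$ be the orthogonal projection of $(u,v)$. For $(p,\omega',B')=(0,\omega,B)$ we have $F(0)=0$ and $dF_0(\xi)=-(h'_\xi,h_\xi)$, which is an isomorphism. The potentials solve Laplace equations, so they depend continuously on all the data. By a degree argument, for nearby data $F$ has a small zero $\xi$.

For this $\xi$, the small pair $(u_{p'}+u,v_{p'}+v)$ solves \eqref{eq:ift}. So $(u,v)=0$, and $\mu(p')=0$ by (d). Finally $\rho(p')\le\rho(p)<\varepsilon$.
\end{proof}

Decrease $\varepsilon$ so that $(z,\omega_z,B_z)\in\m N$ for all $z\in Z$, and so that
\begin{equation}\label{eq:close}
\text{every isomorphism between the solutions over two points of $Z$ lies in $I_0$.}
\end{equation}
This is possible because, as the two points tend to $0$, such isomorphisms subconverge to elements of $K$.

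By \eqref{eq:close} and Lemma \ref{lem:isom}, $\Phi$ is injective. So it is a homeomorphism on a compact neighbourhood of $q(0)$. By Kuranishi's theorem and Lemma \ref{lem:near}, the image of this neighbourhood is a neighbourhood of $[X,\omega,B]$. After decreasing $\varepsilon$ again, $\Phi$ is a homeomorphism onto an open set. We call it a \emph{chart}.

\begin{proof}[Proof of Theorem \ref{thmA} (i), (ii)]
Take two charts, and distinguish the second by primes. Let $z\in Z$ and $z'\in Z'$ carry isomorphic solutions. By completeness, an isomorphism of these solutions extends to an isomorphism of families $\m X\cong\psi^*\m X'$, for a germ of morphism $\psi\colon(S,z)\to(S',z')$.

Two choices give a morphism $(S,z)\to I'$. Its value at $z$ lies in $I'_0$ by \eqref{eq:close}. So $q'\circ\psi$ is independent of the choices, by Lemma \ref{lem:isom}. In particular it is $K_z$-invariant. Next, compare $\psi(p)$ and $\psi(e^{w\xi}p)$ over the germ $(\C\times S,(0,z))$. They induce isomorphic families, by an isomorphism which is the identity over $(0,z)$. So $q'\circ\psi$ is also invariant under the local action of $G$. Proposition \ref{prop:git} (iii) gives a unique germ of morphism $F$ with
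\begin{equation}\label{eq:trans}
q'\circ\psi=F\circ q.
\end{equation}

Let $z_1\in Z$ be close to $z$. By Lemma \ref{lem:near} in the second chart, there is $\xi$ such that $e^{\ii\xi}\psi(z_1)\in Z'$ and $g_\xi$ identifies the two solutions. Since $q'\circ e^{\ii\xi}\circ\psi=q'\circ\psi$, the morphism $F$ is also the germ attached to $z_1$, and its underlying map is $\Phi'^{-1}\circ\Phi$. So the germs define a morphism on the overlap of the charts.

By the independence of choices, these morphisms satisfy the cocycle condition, and the morphism from a chart to itself is the identity. They are therefore isomorphisms, and they make $\f M$ a complex space satisfying (i).

For (ii), use a chart centred at the solution over a given point of $T$. Near this point the family is induced by some $\psi\colon T\to S$, and $m=\Phi\circ q\circ\psi$ by Lemma \ref{lem:near}.
\end{proof}

\section{The Weil--Petersson metric}
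In this Section we prove Theorem \ref{thmA} (iii). When $b_1(M)\ne0$, the form $\Omega$ depends on the extension and not only on its restrictions to the fibres. We first remove this ambiguity.

\subsection{Normalised extensions}\label{sec:norm}
Let $W=H^1(M,\R)^{\oplus2}$, with basis $a_k$. Consider a family over a polydisc $T$, with an extension. Projection to $(0,1)$ parts identifies $T\times W$ with the holomorphic bundle $\mathbb W=(R^1\pi_*\m O)^{\oplus2}$, and constant sections are holomorphic. Represent $a_k$ by a pair $\tilde a_k$ of closed $1$-forms on the total space which are harmonic on each fibre. Write $\sP'=(\sP_B,\sP_\omega)$, let $\sP''$ be the corresponding Hessian, and set
\[
\tau_k=\pi_*(\tilde a_k\cdot\sP'),\qquad C_{kl}=-\pi_*\big(\sP''(\tilde a_k,\tilde a_l)\big).
\]
Thus $\tau$ is a $W^*$-valued $1$-form on $T$, and $C$ is a constant skew form on $W$. We call the extension \emph{normalised} if $\tau=0$.

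Let $\sigma$ be the difference of two extensions with the same restrictions to the fibres. Its contraction with a lift of a $(1,0)$ vector on $T$ restricts to a pair of closed, hence harmonic, $(0,1)$-forms on the fibre. This defines a complex linear $W$-valued $1$-form $\epsilon=\sum\epsilon_ka_k$ on $T$. The form $\sigma-\sum\epsilon_k\wedge\tilde a_k$ is horizontal. Since $d\sigma=0$, the fibrewise differentials of its coefficients are harmonic, so they vanish. Hence
\[
\sigma=\sum\epsilon_k\wedge\tilde a_k+\pi^*\sigma_0 .
\]
Since $\pi_*\sP'=0$, expanding $\sP$ shows that adding $\sigma$ has the effect
\begin{equation}\label{eq:twist}
\Omega\mapsto\Omega+\sum\epsilon_k\wedge\tau_k+\tfrac12\sum C_{kl}\,\epsilon_k\wedge\epsilon_l,\qquad \tau\mapsto\tau+C\epsilon.
\end{equation}
In particular, \emph{two normalised extensions with the same restrictions to the fibres have the same $\Omega$}.

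Conversely, over any reduced Stein base, a holomorphic section $\ell$ of $\mathbb W$ gives such a $\sigma$, with potentials and with $\epsilon=d\ell$. Indeed $\ell$ is represented by a pair $\chi$ of locally $\bar\partial$-exact $(0,1)$-forms on the total space. Take $\sigma=d(\chi+\bar\chi)-dd^cy$, where $y$ is obtained from the $\partial\bar\partial$-lemma on the fibres.

Apply this over $T\times\C^{b_1(M)}$, with $\ell=\sum w_j\ell_j$ for a holomorphic frame $\ell_j$ of $\mathbb W$. Along $w=0$, formula \eqref{eq:twist} gives a $(1,1)$-form $\hat\Omega$ on $T_tT\oplus W$, with blocks $\Omega$, $\tau$, $C$. We deduce three facts.
\begin{enumerate}
\item[(1)] Adding $dd^c(u,v)$ to the extension does not change $\tau$. Indeed, by \eqref{eq:anomaly}, it changes $\hat\Omega$ by $dd^c$ of a function of $t$ alone.
\item[(2)] The subspace $\ker C$ is complex. A solution $\epsilon$ of $C\epsilon=-\tau$ is complex linear modulo $\ker C$, since its graph is the $\hat\Omega$-orthogonal of $W$.
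\item[(3)] Suppose the fibre over $t$ is a solution. By Lemma \ref{lem:fibre}, $\hat\Omega$ is the Hermitian form $\|(A,b)\|^2$. So a normalised extension minimises \eqref{eq:norm}. Moreover $a\in\ker C$ means that $A=b=0$ in the direction $a$, that is, $a=(2\iota_\zeta B,2\iota_\zeta\omega)$ for a holomorphic field $\zeta$.
\end{enumerate}

\begin{lemma}\label{lem:normal}
The extension in Proposition \ref{prop:red} can be chosen normalised, without changing the forms $(B_p,\omega_p)$.
\end{lemma}
\begin{proof}
We first show that $\tau(a)=0$ for $a\in\ker C$. By (3) on the central fibre, $a$ comes from a holomorphic field $\zeta$. Since $a$ is harmonic, both $\zeta$ and $J\zeta$ lie in $\f k$. So $\zeta$ acts trivially on $H$, and it is a vertical field on $\m X$ preserving the extension. Over a disc write $2\iota_\zeta(\tilde B,\tilde\omega)=\tilde a+d(u,v)$. On the fibres $\m L_{J\zeta}(B_p,\omega_p)=dd^c(u,v)$, and $2\iota_\zeta\tilde R=-d\Delta v$. Therefore
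\[
0=\pi_*(2\iota_\zeta\sP)=\tau(a)+d\int(u\,\sP_B+v\,\sP_\omega).
\]
The integral is the derivative of $\m M_p$ along the automorphisms of $X_p$ generated by $J\zeta$. It vanishes by Corollary \ref{cor:psi}. So $\tau$ takes values in the image of $C$.

By Lemma \ref{lem:pot} (i), $\sP'$ is a pull-back from $M$ plus the differential of a smooth form. The same holds for $\tilde a_k$, by solving Laplace equations on the fibres. As $M$ has no forms of degree $2n+1$, we get $\tau=df$ with $f$ smooth and $f(0)=0$. By (2) and Lemma \ref{lem:mal}, $-C^{-1}f$ is a holomorphic section of $\mathbb W/\ker C$. Lift it to a holomorphic section $\ell$ of $\mathbb W$, add the corresponding $\sigma$, and average over $K$. The result is normalised by \eqref{eq:twist}. The proofs of (b), (c), (d) apply to it unchanged.
\end{proof}

\subsection{Gluing the potentials}
\begin{proof}[Proof of Theorem \ref{thmA} (iii)]
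Use charts built from normalised extensions. We claim that the functions $\hat\rho$ define a K\"ahler metric. They are continuous and strictly plurisubharmonic by Proposition \ref{prop:git}.

Take two charts and $\psi\colon(S,z)\to(S',z')$ as in Section \ref{sec:glue}. Identifying $X_p$ with $X'_{\psi(p)}$, put
\[
\Xi(p)=\Psi'(\psi(p),\omega',B')-\Psi(p,\omega',B').
\]
This does not depend on the representative $(\omega',B')$, and it is smooth in $p$. Choose $(\omega',B')=(\omega_p,B_p)$. By \eqref{eq:anomaly} and (1), $dd^c\Xi$ is the difference of the forms $\Omega$ of two normalised extensions of $(B_p,\omega_p)$. So it vanishes, and $\Xi=\Rea f$ for a holomorphic germ $f$ by Lemma \ref{lem:mal}.

By Corollary \ref{cor:psi} and \eqref{eq:close}, $\Xi$ is invariant under $K_z$ and under the local action of $G$. Then so is $f$, which therefore descends to the reduction of $Q$. For $z_1\in Z$ near $z$, Lemma \ref{lem:near} and Corollary \ref{cor:psi} give
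\[
\Xi(z_1)=\hat\rho'(F(q(z_1)))-\hat\rho(q(z_1)).
\]
So $\hat\rho'\circ F-\hat\rho$ is locally the real part of a holomorphic function. This defines $\eta$, independently of all choices.

Finally, take a smooth family of solutions $(\omega_t,B_t)$ over a disc, locally induced by $\psi\colon T\to S$. In the same way,
\[
\hat\rho(q(\psi(t)))=\rho(\psi(t))+\m M_{\psi(t)}(\omega_t,B_t).
\]
By \eqref{eq:anomaly} and (1), $m^*\eta$ is the form $\Omega$ of a normalised extension of these solutions. The formula follows from Lemma \ref{lem:fibre} and (3).
\end{proof}

\section{Tame phases}\label{sec:tame}
In this Section the phase is tame, and we prove Theorem \ref{thmB}.

\subsection{Monotonicity and uniqueness}
Tameness is used only through the following fact. If $\Theta=\theta$ is solvable for one K\"ahler form in $\alpha$, then it is solvable for all of them. The solution $B(\omega)$ is unique and depends smoothly on $\omega$. For $\theta<\pi$ this follows from the theorems of G.~Chen and Chu--Lee--Takahashi \cite{GC,CLT}; see \cite[Section 2.1]{Sc}. The case $\theta>(n-1)\pi$ follows by changing the sign of $B$. For $n=2$ and $\theta=\pi$ the equation is $\Lambda_\omega B=0$, which is solved by the harmonic representative. Thus on every $X_p$ we can regard $\m E$ as a function of $\omega$ alone.

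Normalise K\"ahler potentials by the vanishing of the Monge--Amp\`ere energy, so that velocities have mean zero. By \cite{Ch}, two K\"ahler forms $\omega_0,\omega_1\in\alpha$ are joined by a unique weak geodesic $w$. It depends continuously in $C^1$ on the endpoints. It is a $C^1$ limit of smooth paths with the same endpoints and $\ddot w-|\partial\dot w|^2>0$. The Mabuchi distance $d$ is the $L^2$ norm of either end velocity. Under variations $v_0,v_1$ of the endpoints,
\begin{equation}\label{eq:firstvar}
\tfrac12(d^2)'=\int\dot w_1v_1\,\omega_1^n-\int\dot w_0v_0\,\omega_0^n.
\end{equation}

\begin{lemma}\label{lem:mono}
We have $\int\dot w_1\,\m E(\omega_1)\,\omega_1^n\le\int\dot w_0\,\m E(\omega_0)\,\omega_0^n$.
\end{lemma}
\begin{proof}
With $s$ in place of $\m E$, this follows from the convexity of the Mabuchi functional and its slope inequality at the endpoints \cite[Theorem 1.1, Lemma 3.5]{BB}. For the remaining term take one of the smooth approximating paths, together with the forms $B(\omega)$ along it. Regard it as an extension over a strip, with $\kappa=\ddot w-|\partial\dot w|^2>0$. The identity \eqref{eq:anomaly} holds separately for the last term of $\sP$. By \eqref{eq:det} it gives
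\[
\frac d{dt}\int\dot w\,r\,\omega^n=\int r\Big(\kappa+\sum_j\frac{|b_j|^2}{1+\lambda_j^2}\Big)\omega^n\ge0.
\]
The measures $r\,\omega^n$ at the endpoints are fixed, so the resulting inequality passes to the $C^1$ limit.
\end{proof}

\begin{lemma}\label{lem:unique}
Two solutions on $(X,\alpha,\beta)$ differ by an element of the identity component $\Aut_0(X)$. Hence every automorphism of $(X,\alpha,\beta)$ extends to a move near the central fibre of $\m X$.
\end{lemma}
\begin{proof}
Let $\omega_0,\omega_1$ be solutions. Apply Lemma \ref{lem:mono} to $\omega_0+t\,dd^cv$ and $\omega_1$, divide by $t$, and let $t\to0$ from both sides. We get $\int\dot w_0\,\dot{\m E}\,\omega_0^n=0$ for every variation with $\dot\Theta=0$. By Lemma \ref{lem:lin} these $\dot{\m E}$ fill the orthogonal complement of $\f h$. So $\dot w_0\in\f h$, and $\dot w_0$ is tangent to the orbit $O=\Aut_0(X)\,\omega_0$.

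The same holds at every point of $O$. If $\omega_1\notin O$, then by \eqref{eq:firstvar} the positive function $d(\cdot,\omega_1)$ on $O$ has gradient of norm one everywhere. But $O$ is a homogeneous, hence complete, Riemannian manifold, so this contradicts Ekeland's variational principle.

It follows that $\Aut(X,\alpha,\beta)=K\cdot\Aut_0(X)$. The group $\Aut_0(X)$ is generated by flows of fields in $\f k+J\f k$.
\end{proof}

\subsection{Uniqueness of degenerations}
Call $p\in S^\circ$ \emph{null} if $q(p)=q(0)$.

\begin{prop}\label{prop:degen}
Let $p$, $p'$ be null points in charts centred at $X$, $X'$, and let $f\colon X_p\to X'_{p'}$ be an isomorphism of polarised manifolds. There are moves $g_j,g'_j$ such that $g_jp\to0$, $g'_jp'\to0$, and $g'_j\circ f\circ g_j^{-1}$ converges smoothly to an isomorphism of polarised manifolds $X\to X'$.
\end{prop}
\begin{proof}
Normalise the $h_\xi$ to have mean zero on $X$, and use their $L^2$ product on $X$ to identify $\f k_0$ with its dual.

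\emph{Step 1: $|\mu|\ge c_0\rho$ at null points, for some $c_0>0$.} Maximal tori of $K$ are conjugate, and there are only finitely many sets of weights of $H$. So we can choose a Hilbert--Mumford ray with $|\xi|=1$ and $|e^{\ii t\xi}p|\le e^{-c_1t}|p|$, where $c_1>0$ does not depend on $p$. By Proposition \ref{prop:red} (b) there is a fixed $t_0$ with $\rho(e^{\ii t_0\xi}p)\le\rho(p)/2$. Convexity along the ray gives $t_0|\mu(p)|\ge\rho(p)/2$.

\emph{Step 2: an approximate Calabi flow.} Solve $\dot p=-\ii\mu(p)\cdot p$, starting at the given point. Then $\dot\rho=-|\mu|^2\le-c_0^2\rho^2$. So the solution exists for all positive times and tends to $0$. By Step 1,
\begin{equation}\label{eq:error}
\int_0^\infty|p||\mu|\,dt\le C\int_0^\infty\rho^{-1/2}|\mu|^2\,dt=2C\rho(p(0))^{1/2}<\infty.
\end{equation}
Let $g_t$ be the move generated by $-J\mu(p(t))$, and set $\omega(t)=g_t^*\omega_{p(t)}$. The velocity of this path on $X_p$ is $-g_t^*h_\mu$, up to a constant.

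Since $\m E_p\in\f h$, we have $\m E_p=-h_\nu|_X+\mathrm{const}$ for some $\nu\in\f k_0$. Also $h_\xi|_{X_p}=h_\xi|_X+O(|p||\xi|)$ and $\omega_p^n=(1+O(|p|))\,\omega^n$. The definition of $\mu$ then gives $\mu=\nu+O(|p||\nu|)$. Hence the velocity of $\omega(t)$ is
\[
\m E(\omega(t))+O\big(|p(t)||\mu(p(t))|\big).
\]

\emph{Step 3: bounded distance.} Do the same in the second chart, and pull back by $f$ to get a second path $\omega'(t)$ on $X_p$. By \eqref{eq:firstvar} and Lemma \ref{lem:mono}, wherever the distance is positive,
\[
\frac d{dt}\,d(\omega(t),\omega'(t))\le C\big(|p||\mu|+|p'||\mu'|\big).
\]
So the distance is bounded, by \eqref{eq:error}.

\emph{Step 4: convergence.} Write $\omega'(t)=\omega(t)+dd^c\phi$, where $\phi$ is the difference of the normalised potentials. By \cite[Theorem 3]{Da},
\[
\int\phi^2\,\big(\omega(t)^n+\omega'(t)^n\big)\le C_n\,d(\omega(t),\omega'(t))^2.
\]
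Both metrics converge smoothly up to diffeomorphism. So their curvatures are uniformly bounded, and their Green functions are uniformly bounded below. Since $\Delta_{\omega(t)}\phi>-n$ and $\Delta_{\omega'(t)}(-\phi)>-n$, we get $|\phi|\le C$.

Put $u=\Lambda_{\omega(t)}\omega'(t)$. The Chern--Lu inequality gives $\Delta_{\omega(t)}\log u\ge-C-Cu$, while $\Delta_{\omega(t)}\phi=u-n$. The maximum principle for $\log u+(C+1)\phi$ bounds $u$. By symmetry the two metrics are uniformly equivalent.

So the biholomorphisms $g'_t\circ f\circ g_t^{-1}$ are uniformly bi-Lipschitz. By the Cauchy estimates a subsequence converges smoothly to a biholomorphism $X\to X'$. It preserves $\alpha$ and $\beta$, since the approximating maps do.
\end{proof}

\subsection{The universal property}
\begin{proof}[Proof of Theorem \ref{thmB}]
Fix one chart for each point of $\f M$. Let $p\in S^\circ$ and $z\in Z$ with $q(z)=q(p)$. Moves take $p$ arbitrarily close to $z$, so $X_p$ degenerates to $\Phi(q(p))$. Conversely, by Kuranishi's theorem, every semistable manifold is isomorphic to some $X_p$. By completeness, a germ of family $(T,t)$ with semistable central fibre is induced by a morphism $\psi\colon(T,t)\to(S^\circ,p)$. In particular, semistability is open.

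\emph{We claim that the germ of morphism $\Phi\circ q\circ\psi$ depends only on the family.} Let $S_1$ be the chart centred at $\Phi(q(p))$, and let $\psi_1\colon(S,z)\to(S_1,0)$ be as in Section \ref{sec:glue}. Compose $\psi$ with a move taking $p$ close to $z$, and then with $\psi_1$. By \eqref{eq:trans}, this does not change the morphism to $\f M$, and it sends $t$ to a null point.

So it is enough to compare two maps $\psi,\psi'$ which send $t$ to null points. By Proposition \ref{prop:degen} and Lemma \ref{lem:unique}, their charts are the same. The isomorphism of the induced families gives a morphism $(T,t)\to I$. By Proposition \ref{prop:degen}, after composing with moves its value at $t$ is arbitrarily close to a fixed automorphism of $(X,\alpha,\beta)$. By Lemma \ref{lem:unique}, one further move brings this value into $I_0$. Lemma \ref{lem:isom} now gives $q\circ\psi=q\circ\psi'$, which proves the claim.

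Suppose $Y$ degenerates to the centre of a chart. Then $Y\cong X_{p_j}$ with $p_j\to0$. By the claim, the sequence $\Phi(q(p_j))$ is constant and depends only on $Y$. It converges to the centre, so the degeneration is unique. Together with Lemma \ref{lem:unique} this proves (i). The claim also shows that the local morphisms $\Phi\circ q\circ\psi$ glue and commute with base change, which proves (ii).

For (iii), apply the given assignment to $\m X\to S^\circ$. The resulting morphism $\nu\colon S^\circ\to\f N$ is invariant under $K$ and under the local action of $G$, because moves are isomorphisms of families. By Proposition \ref{prop:git} (iii), near $Z$ it has the form $\bar\nu\circ q$ for a unique $\bar\nu\colon Q\to\f N$. Every point can be moved close to $Z$, so $\nu=\bar\nu\circ q$ on all of $S^\circ$. By \eqref{eq:trans} and uniqueness, the $\bar\nu$ glue to a morphism $\f M\to\f N$. Every semistable family is locally induced from some $S^\circ$, so this is the required factorisation, and it is unique.

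For (iv), let $p\in S^\circ$ and $z\in Z$ with $q(z)=q(p)$. If $Gp$ is closed then $z\in Gp$, so $X_p$ admits a solution. Conversely, if $X_p$ admits a solution, then it degenerates both to itself and to $X_z$. So $X_p\cong X_z$ by (i), and $\dim Gp=\dim Gz$ by Lemma \ref{lem:isom}. Orbits in the boundary of $Gp$ have smaller dimension. Hence $Gp=Gz$, which is closed.
\end{proof}

\end{document}
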